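\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\chit}{\chi^{\prime\prime}}

\title{Total colorings of graphs whose maximum degree\\ is at least half the order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Total Coloring Conjecture for every simple graph of order
$n$ and maximum degree $\Delta\geq n/2$, with no lower bound on $n$.
The best previous threshold valid for all orders was $\Delta\geq3n/4$,
obtained by Hilton and Hind in 1993. The conjecture follows for all
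joins, all cographs and all graphs of independence number two. We also
prove that $\Delta+3$ colors suffice whenever $n\leq3\Delta+3$.
We first show that a pseudoforest of uncolored edges can be absorbed
with two extra colors, provided that the vertex color classes are
small. An exchange argument on missing colors then supplies such a
pseudoforest, even when the graph is not $\Delta$-edge-colorable.
The proof uses neither probability nor computation.
\end{abstract}

\section{Introduction}\label{intro:section}

\subsection{The problem}

A \emph{total coloring} of a graph $G$ consists of a proper vertex
coloring and a proper edge coloring in which no edge has the color of
one of its ends. The least possible number of colors is denoted by
$\chit(G)$. The Total Coloring Conjecture of Behzad~\cite{behzad} and
Vizing~\cite{vizing68} states that
\begin{equation}\label{intro:tcc}
 \chit(G)\leq\Delta(G)+2
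\end{equation}
for all finite simple graphs. We prove it for dense graphs of every order.

\begin{theorem}\label{main:theorem}
Every finite simple graph $G$ with $\Delta(G)\geq|V(G)|/2$ satisfies
$\chit(G)\leq\Delta(G)+2$.
\end{theorem}

The graphs $K_{m,m}$ and $K_{2m}$ attain this bound. In fact only the
vertices of large degree need to be counted, and one more color
increases their permitted number by a half.

\begin{theorem}\label{main:general}
Let $G$ be a finite simple graph of maximum degree $\Delta$.
\begin{enumerate}
\item If at most $2\Delta$ vertices have degree greater than
$(\Delta+1)/2$, then $\chit(G)\leq\Delta+2$.
\item If at most $3\Delta+3$ vertices have degree greater than
$(\Delta+2)/2$, then $\chit(G)\leq\Delta+3$.
\end{enumerate}
\end{theorem}

The \emph{join} of two disjoint graphs, each with at least one vertex,
is formed by adding all edges between them. A \emph{cograph} is a graph
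built from single vertices by disjoint unions and joins.

\begin{corollary}\label{main:classes}
The bound \eqref{intro:tcc} holds for every join of two graphs, every
cograph, and every graph of independence number at most two.
\end{corollary}

We do not settle the conjecture for all graphs.
Section~\ref{scope:section} shows where the method stops.

\subsection{Background and motivation}

The conjecture is now known at both ends of the range of degrees.
Kostochka~\cite{kostochka} completed the cases $\Delta\leq5$.
Zhu~\cite{zhu}, whose paper was the starting point of this work,
treated maximal planar graphs with $\Delta=6$ by extending a prescribed
vertex coloring. Wu and Peng~\cite{wupeng} settled all graphs with
$\Delta=6$, and Zhu, Su and Liu~\cite{zhusuliu} found a computer-free
proof. At the other end, Chen, Folz and Shan~\cite{cfs} proved
\eqref{intro:tcc} for $\Delta\geq\Delta_0$. Their argument is long and
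probabilistic, and they give no value for $\Delta_0$. For arbitrary
$\Delta$ they obtain $\chit\leq\Delta+4$. Even the \emph{weak} Total
Coloring Conjecture, $\chit\leq\Delta+3$ (see~\cite{bcfn}), remains
open for intermediate degrees.

For dense graphs of order $n$, the bound \eqref{intro:tcc} was proved
for $\Delta\geq n-4$ by Yap, Wang and Zhang~\cite{ywz}, for
$\Delta\geq n-5$ by Yap and Chew~\cite{yapchew}, and for
$\Delta\geq3n/4$ by Hilton and Hind~\cite{hiltonhind}. The later
advances all require $n$ to be sufficiently large. Dalal, McDonald and
Shan~\cite{dms} treated regular graphs of degree at least
$(1+\varepsilon)n/2$. Henderschedt, McDonald and Shan~\cite{hms}
replaced regularity by a minimum-degree condition. Chen, Folz and Shan
reached $\Delta\geq(n-1)/2$; see the introduction of~\cite{cfs}.

Thus Theorems~\ref{main:theorem} and~\ref{main:general} follow
from~\cite{cfs} when $\Delta\geq\Delta_0$. What is new is that they
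hold for every $\Delta$. Our proof is independent of all the results
just listed.

The method also extends prescribed colorings. Write $\chi'(G)$ for the
chromatic index. By \cite[Theorem~1.5]{cfs}, every proper vertex
coloring with $\chi'(G)+3$ colors extends to a total coloring with the
same colors. When the color classes are small, one color can be saved.

\begin{theorem}\label{main:extension}
Let $G$ be a finite simple graph and let $q\geq\chi'(G)$. Every proper
vertex coloring with colors $1,\ldots,q$ that uses each color at most
$q+2-\Delta(G)$ times extends to a total coloring with colors
$1,\ldots,q+2$.
\end{theorem}

\subsection{Proof strategy}

As in the work of Hilton and Hind, we color the vertices in pairs,
using a matching of the complement. We keep two \emph{reserve colors}
off the vertices altogether. The proof then has three steps.

Lemma~\ref{fan:main} adapts Vizing's fan argument~\cite{vizing64} to
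prescribed vertex colors. A two-color interchange is now forbidden if
its path ends at a vertex carrying one of the two colors. The fan
offers three starting points for such a path, however. If one of the
colors is a reserve color, at most two vertices can obstruct. Hence an
edge can be colored whenever a reserve color is missing at one of its
ends.

Theorem~\ref{comp:main} repeats this step along a pseudoforest, whose
edges are assigned to distinct ends. Coloring one edge deprives at most
one waiting vertex of a reserve color. We treat that vertex next, using
the other reserve color. This order of work makes two reserve colors
sufficient.

Proposition~\ref{miss:main} provides the pseudoforest. If $G$ is
$\Delta$-edge-colorable, each vertex simply gives up the incident edge
of its own color. Otherwise a further matching is uncolored. We arrange
that each edge of this matching has an end whose vertex color is
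already missing there. That end gives up no edge, so it can take the
matching edge instead.

\subsection{Dependencies and outline}

Theorem~\ref{main:theorem} relies only on Fournier's form of Vizing's
theorem and the Tutte--Berge formula. Part~(2) of
Theorem~\ref{main:general} also uses the Hajnal--Szemer\'edi theorem.
These are stated in Section~\ref{prelim:section}.
Sections~\ref{fan:section} and~\ref{comp:section} prove the extension
results. Sections~\ref{miss:section} and~\ref{pair:section} construct
the initial coloring, and Section~\ref{main:section} assembles the
proof.

\section{Preliminaries}\label{prelim:section}

\subsection{Graphs and pseudoforests}

Graphs are finite and simple. Auxiliary \emph{multigraphs} may have
parallel edges, and two parallel edges form a cycle. We write
$[k]=\{1,\ldots,k\}$. For an edge set $F$, the graph $G-F$ keeps all
vertices of $G$.

A multigraph is a \emph{pseudoforest} if none of its components has
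more edges than vertices. We apply the same word to its edge set.

\begin{lemma}\label{prelim:owners}
A multigraph is a pseudoforest if and only if each edge can be assigned
to one of its ends, called its \emph{owner}, so that no vertex owns two
edges.
\end{lemma}

\begin{proof}
Such an assignment maps the edges of each component injectively to its
vertices. Conversely, a component of a pseudoforest is a tree or has
exactly one cycle. Direct a tree toward one of its vertices. In the
other case, direct the cycle cyclically and all remaining edges toward
it. Assign every edge to its tail.
\end{proof}

\subsection{Coloring conventions}\label{prelim:coloring}

Edge colorings, including partial ones, are always proper. Let $\Omega$
be the set of colors. A vertex \emph{sees} the colors of its incident
edges, and the other colors are \emph{missing} there.

A \emph{prescription} is a map $f:U\to\Omega$ with $U\subseteq V(G)$.
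A vertex of $f^{-1}(\alpha)$ is an \emph{$\alpha$-root}. A partial edge
coloring \emph{respects} $f$ if, for each $\alpha$, no $\alpha$-root
sees $\alpha$. The color $\alpha$ is \emph{free} at $v$ if it is
missing at $v$ and $v$ is not an $\alpha$-root. If
$|\Omega|\geq\Delta(G)+1+s$ and $v$ meets $j$ uncolored edges, then
\begin{equation}\label{prelim:free}
 \text{at least $s+j$ colors are free at $v$.}
\end{equation}

For distinct colors $\alpha,\beta$, the edges with these colors form
disjoint paths and even cycles. A component that is a path with at
least one edge is an \emph{$(\alpha,\beta)$-path}. The ends of these
paths are exactly the vertices that see one of the two colors and miss
the other. Interchanging the two colors on such a path keeps the
coloring proper. It changes the set of colors seen only at the two
ends. In particular, it preserves respect for $f$ if neither end is an
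$\alpha$-root or a $\beta$-root.

\subsection{Classical theorems}

\begin{theorem}[Vizing~\cite{vizing64}, Fournier~\cite{fournier}]
\label{prelim:fournier}
Let $D\geq1$. If $\Delta(G)\leq D$ and no two vertices of degree $D$
are adjacent, then $\chi'(G)\leq D$. In particular, every graph
satisfies $\chi'(G)\leq\Delta(G)+1$.
\end{theorem}

\begin{theorem}[Tutte--Berge; see~\cite{lovaszplummer}]
\label{prelim:berge}
Every graph $H$ has a vertex set $X$ such that a maximum matching of
$H$ leaves exactly $t-|X|$ vertices uncovered, where $t$ is the number
of components of odd order in $H-X$.
\end{theorem}

\begin{theorem}[Hajnal--Szemer\'edi~\cite{hs}]\label{prelim:hs}
If $\Delta(H)\leq D$, then $V(H)$ can be partitioned into $D+1$
independent sets, possibly empty, whose sizes differ by at most one.
\end{theorem}

\section{Extension at one edge}\label{fan:section}

We use the multi-fan form of Vizing's argument, as presented
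in~\cite{sstf}. Two features are added. We count the roots that can
obstruct an interchange, and we record the effect on the vertices that
miss a specified color.

\begin{lemma}\label{fan:main}
Let $s\geq1$ and $|\Omega|\geq\Delta(G)+1+s$. Let $f$ be a prescription
with at most $s+1$ roots of each color, and let $\psi$ be a partial
edge coloring respecting $f$. Suppose that $xy_0$ is uncolored, and
that a color $\gamma$ with no roots is missing at $x$. Put
\[
 Z=\{v\in V(G)\setminus\{x\}:\gamma\text{ is missing at $v$ under }\psi\}.
\]
Then there is a partial edge coloring respecting $f$ such that:
\begin{enumerate}
\item its colored edges are $xy_0$ and the edges colored by $\psi$;
\item at most one vertex of $Z$ sees a color that it did not see under
$\psi$, and the only such color is $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a maximal sequence $y_0,y_1,\ldots,y_m$ of distinct neighbors of
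$x$ such that, for each $i\geq1$, the edge $xy_i$ has a color free at
some $y_j$ with $j<i$. The first such $y_j$ is the \emph{parent} of
$y_i$. Put $Y=\{y_0,\ldots,y_m\}$. The sequence, the parents and the
set $Z$ stay fixed throughout the proof. For $i\geq1$, call $y_i$
\emph{supported} if the current color of $xy_i$ is free at the parent
of $y_i$. Initially all of $y_1,\ldots,y_m$ are supported.

Suppose that a color $\alpha$ is free at both $x$ and a vertex
$y\in Y$. Following parents from $y$ gives a sequence
$y=w_t,w_{t-1},\ldots,w_0=y_0$. If $w_1,\ldots,w_t$ are supported, we
can \emph{close the fan at $y$ with $\alpha$}: simultaneously give
$xw_j$ the color of $xw_{j+1}$ for $0\leq j<t$, and give $xw_t$ the
color $\alpha$. Each $w_j$ receives a color that was free there, and
the only new color at $x$ is $\alpha$. The result is therefore proper,
respects $f$, and satisfies~(1). Only edges between $x$ and
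$w_0,\ldots,w_t$ change.

If $Y\cap Z\neq\varnothing$, let $y$ be the first vertex of the
sequence that lies in $Z$. Since $\gamma$ has no roots, it is free at
$x$ and $y$. Close the fan at $y$ with $\gamma$. The only vertex of $Z$
affected is $y$, so~(2) holds.

Assume from now on that $Y\cap Z=\varnothing$. Thus every vertex of $Y$
sees $\gamma$, and closing the fan never affects $Z$. We may also
assume that no color is free at both $x$ and a vertex of $Y$. A color
free at a vertex of $Y$ is then either prescribed at $x$ or seen by
$x$. In the second case, maximality shows that it is the color of one
of $xy_1,\ldots,xy_m$. Hence at most $m+1$ different colors are free at
vertices of $Y$. By \eqref{prelim:free}, there are at least $s(m+1)+1$
pairs consisting of a vertex of $Y$ and a color free there. Some color
$\varepsilon\neq\gamma$ is therefore free at $s+1$ or more vertices of
$Y$. Let
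\[
 z_0,z_1,\ldots,z_s
\]
be the first $s+1$ of them, in the order of the sequence. Each $z_i$ is
an end of a $(\gamma,\varepsilon)$-path and is not an
$\varepsilon$-root.

We shall interchange colors on one $(\gamma,\varepsilon)$-path $P$ with
an end in $Y\cup\{x\}$, and then close the fan. The internal vertices
of $P$ see $\gamma$, so only its other end can belong to $Z$. In that
event the only color it gains is $\gamma$. Thus~(2) will hold in both
of the following cases.

\medskip\noindent\emph{Case 1: $x$ is an $\varepsilon$-root.}
Then $x$ sees neither $\gamma$ nor $\varepsilon$, so it lies on no
$(\gamma,\varepsilon)$-path. There are at most $s$ other
$\varepsilon$-roots. Each is the far end of the path starting at $z_i$
for at most one $i$. Hence, for some $i$, the path $P$ starting at
$z_i$ has no $\varepsilon$-root as an end. Interchange its colors.
No edge at $x$ has color $\gamma$ or $\varepsilon$, so
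$y_1,\ldots,y_m$ remain supported. Now $\gamma$ is free at $x$ and
$z_i$, and we close the fan at $z_i$ with $\gamma$.

\medskip\noindent\emph{Case 2: an edge $xy_h$ has color $\varepsilon$.}
The parent of $y_h$ is $z_0$. Each of the $s+2$ vertices
$x,z_0,\ldots,z_s$ is an end of a $(\gamma,\varepsilon)$-path, and none
is an $\varepsilon$-root. There are at most $s+1$ such roots.
As in Case~1, one of these $s+2$ vertices is therefore an end of a path
$P$ with no $\varepsilon$-root as an end. Interchange the colors on
$P$.

Every $y_i$ with $i\notin\{0,h\}$ remains supported, because the color
of $xy_i$ is neither $\gamma$ nor $\varepsilon$. Since $z_0$ precedes
$y_h$, closing the fan at $z_0$ does not require $y_h$ to be supported.
Note also that each of $x,z_0,\ldots,z_s$ can lie on $P$ only as an
end. There are four possibilities.
\begin{itemize}
\item If $x\notin V(P)$ and $z_0\in V(P)$, then $\gamma$ is free at $x$
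and $z_0$. Close the fan at $z_0$ with $\gamma$.
\item If $x\notin V(P)$ and $z_0\notin V(P)$, then $xy_h$ keeps the
color $\varepsilon$, which is still free at $z_0$. Thus $y_h$ is
supported. Some $z_i$ is an end of $P$, and we close the fan at $z_i$
with $\gamma$.
\item If $x\in V(P)$ and $z_0\notin V(P)$, then $\varepsilon$ is free
at $x$ and $z_0$. Close the fan at $z_0$ with $\varepsilon$.
\item If $x$ and $z_0$ are the two ends of $P$, then $xy_h$ now has the
color $\gamma$, which is now free at $z_0$. Thus $y_h$ is supported.
The vertex $z_1$ is not on $P$, so $\varepsilon$ is free at $x$ and
$z_1$. Close the fan at $z_1$ with $\varepsilon$.
\end{itemize}
In each case we obtain the required coloring.
\end{proof}

\section{Completion along a pseudoforest}\label{comp:section}

\begin{theorem}\label{comp:main}
Let $s\geq1$ and $|\Omega|\geq\Delta(G)+1+s$, and let $a,b\in\Omega$ be
distinct. Let $f:U\to\Omega\setminus\{a,b\}$ be a prescription with at
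most $s+1$ roots of each color. Suppose that $F\subseteq E(G)$ is a
pseudoforest, and that $G-F$ has an edge coloring from
$\Omega\setminus\{a,b\}$ respecting $f$. Then $G$ has an edge coloring
from $\Omega$ respecting $f$.
\end{theorem}

The edges of $G-F$ may change color in the process.

\begin{proof}
Assign owners to the edges of $F$ by Lemma~\ref{prelim:owners}. Call a
vertex \emph{waiting} if it owns an edge that is still uncolored. We
color the edges of $F$ one at a time, respecting $f$ and maintaining
the following condition:
\begin{equation}\label{comp:invariant}
 \text{there is at most one pair $(v,\gamma)$ such that $v$ is waiting,
 $\gamma\in\{a,b\}$, and $v$ sees $\gamma$.}
\end{equation}
Initially there is no such pair.

Suppose that an edge is still uncolored. If some waiting vertex sees
$a$ or $b$, let $x$ be that vertex. Otherwise let $x$ be any waiting
vertex. By \eqref{comp:invariant}, some $\gamma\in\{a,b\}$ is missing
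at $x$, and all other waiting vertices miss both $a$ and $b$.

Apply Lemma~\ref{fan:main} to $\gamma$ and the edge owned by $x$.
Afterwards $x$ is no longer waiting, and no new vertex is waiting. All
remaining waiting vertices belong to the set $Z$ of that lemma. At most
one of them has gained a color, and it has gained only $\gamma$. Thus
\eqref{comp:invariant} is preserved. After $|F|$ steps every edge is
colored.
\end{proof}

\begin{corollary}\label{comp:index}
Let $q\geq\chi'(G)$, and let $f:U\to[q]$ have at most $q+2-\Delta(G)$
roots of each color. Then $G$ has an edge coloring from $[q+2]$
respecting $f$.
\end{corollary}

\begin{proof}
Color $E(G)$ from $[q]$. For every $u\in U$ that sees $f(u)$, put the
edge of that color at $u$ into a set $F$. Each edge of $F$ is selected
by one of its ends, and no vertex selects two edges. Hence $F$ is a
pseudoforest. The coloring of $G-F$ respects $f$. Apply
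Theorem~\ref{comp:main} with $\{a,b\}=\{q+1,q+2\}$ and
$s=q+1-\Delta(G)\geq1$.
\end{proof}

Taking $f$ to be a proper coloring of all of $V(G)$ proves
Theorem~\ref{main:extension}.

\section{Vertex colors from missing colors}\label{miss:section}

To reach $\Delta+2$ colors when $\chi'(G)=\Delta+1$, we must choose the
prescription and the edge coloring together.

\begin{proposition}\label{miss:main}
Let $D\geq2$ and $\Delta(G)\leq D$. Let $S\subseteq V(G)$ contain every
vertex of degree $D$, and suppose that $S$ is partitioned into at most
$D$ independent sets, each of size one or two. Then there are a map
$f:S\to[D]$, whose nonempty color classes are exactly these sets, and a
pseudoforest $F\subseteq E(G)$, such that $G-F$ has an edge coloring
from $[D]$ respecting $f$.
\end{proposition}

We keep these hypotheses for the rest of the section.

\subsection{A minimum uncolored matching}

Call a matching $M$ \emph{removable} if all its ends have degree $D$ in
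$G$ and $\chi'(G-M)\leq D$. A maximal matching of the subgraph induced
by the vertices of degree $D$ is removable, by
Theorem~\ref{prelim:fournier}. Fix a removable matching $M$ of minimum
size. Its ends lie in $S$ and $|S|\leq2D$, so
\begin{equation}\label{miss:size}
 |M|\leq D.
\end{equation}
Let $\psi$ be any edge coloring of $G-M$ from $[D]$. Each end $u$ of an
edge of $M$ has degree $D-1$ in $G-M$. It therefore misses exactly one
color of $[D]$, which we denote by $m_\psi(u)$. The following
observation is standard.

\begin{lemma}\label{miss:flip}
If $uv\in M$, then $m_\psi(u)\neq m_\psi(v)$. Moreover, these two
missing colors can be exchanged without altering the colors missing at
any other vertex.
\end{lemma}

\begin{proof}
Put $\alpha=m_\psi(u)$ and $\beta=m_\psi(v)$. If $\alpha=\beta$, we
could give this color to $uv$, and $M\setminus\{uv\}$ would be
removable. Hence $\alpha\neq\beta$. Interchange the colors on the
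$(\alpha,\beta)$-path starting at $u$. If this path did not end at $v$,
both $u$ and $v$ would now miss $\beta$, with the same contradiction.
So it ends at $v$, and the interchange has the stated effect.
\end{proof}

\subsection{The multigraph of missing colors}

For $I\subseteq M$, let $\Gamma_\psi(I)$ be the multigraph with vertex
set $[D]$ that has one edge joining $m_\psi(u)$ to $m_\psi(v)$ for each
$uv\in I$. It has no loops, by Lemma~\ref{miss:flip}. We regard $u$ and
$v$ as the two \emph{half-edges} of this edge, attached to $m_\psi(u)$
and $m_\psi(v)$ respectively.

\begin{lemma}\label{miss:pseudoforest}
For some edge coloring $\psi$ of $G-M$ from $[D]$, the multigraph
$\Gamma_\psi(M)$ is a pseudoforest.
\end{lemma}

\begin{proof}
Choose $\psi$ and $I\subseteq M$ so that $\Gamma_\psi(I)$ is a
pseudoforest and $|I|$ is as large as possible. Suppose that there is
an edge $e\in M\setminus I$, and put $J=\Gamma_\psi(I\cup\{e\})$. Then
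$J$ is not a pseudoforest. Its component $K$ containing the new edge
satisfies $|E(K)|=|V(K)|+1$, and every other component has at most as
many edges as vertices. By \eqref{miss:size}, $|E(J)|\leq|V(J)|$. Hence
some component $T$ of $J$ is a tree, possibly a single vertex. Choose
$\beta\in V(T)$.

Repeatedly delete vertices of degree one from $K$. The resulting
multigraph $K_0$ has minimum degree at least two and more edges than
vertices. It therefore has a vertex $\alpha$ of degree at least three.
Let $u\in V(G)$ be a half-edge of $K_0$ attached to $\alpha$. In $G-M$,
interchange the colors on the $(\alpha,\beta)$-path starting at $u$.
Call the new coloring $\psi'$, and put $J'=\Gamma_{\psi'}(I\cup\{e\})$.

Missing colors change only at the two ends of the path. Thus $J'$
arises from $J$ by moving a set $A$ of half-edges from $\alpha$ to
$\beta$ and a set $B$ of half-edges from $\beta$ to $\alpha$, where
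\[
 u\in A,\qquad |A|+|B|\leq2.
\]
We carry out this change in three stages.

First split $\alpha$ into a vertex $\alpha_1$ carrying $A$ and a vertex
$\alpha_2$ carrying its other half-edges. Since $\alpha$ has degree at
least three in $K_0$, both new vertices carry a half-edge of $K_0$. The
component $K$ becomes a multigraph $K'$ with equally many edges and
vertices. If $K'$ is connected, it is a pseudoforest. Otherwise it has
two components, one containing $\alpha_1$ and one containing
$\alpha_2$. In each of them, the edges inherited from $K_0$ form a
nonempty multigraph with at most one vertex of degree one. Such a
multigraph contains a cycle. Each component therefore has at least as
many edges as vertices, and equality must hold in both. So $K'$ is a
pseudoforest in either case.

Next split $\beta$ into a vertex $\beta_1$ carrying $B$ and a vertex
$\beta_2$ carrying its other half-edges. This turns $T$ into two
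disjoint trees, one containing $\beta_1$ and one containing $\beta_2$.

Finally identify $\alpha_1$ with $\beta_2$, and $\alpha_2$ with
$\beta_1$. The result is $J'$. Each identification attaches a tree to
$K'$ at a single vertex, adding equally many edges and vertices to one
component. The components of $J$ other than $K$ and $T$ are unchanged.
Hence $J'$ is a pseudoforest, contrary to the choice of $\psi$ and $I$.
\end{proof}

\subsection{Choosing the prescription}

\begin{proof}[Proof of Proposition~\ref{miss:main}]
Take $\psi$ from Lemma~\ref{miss:pseudoforest}. By
Lemma~\ref{prelim:owners}, there are pairwise distinct colors $c(e)$,
for $e\in M$, such that $c(e)$ is missing at an end of $e$.

Form a second multigraph whose vertices are the parts of the given
partition of $S$. Each edge of $M$ joins the two parts containing its
ends. Every part has at most two vertices and $M$ is a matching, so
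this multigraph has maximum degree at most two. It is thus a
pseudoforest. By Lemma~\ref{prelim:owners}, we can select an end $t(e)$
of each $e\in M$ so that the selected ends lie in pairwise distinct
parts.

Consider the edges $e\in M$ in turn. If $c(e)$ is missing at the end
other than $t(e)$, apply Lemma~\ref{miss:flip} to $e$. This does not
alter the missing colors at the ends of other edges of $M$. We may
therefore assume that
\begin{equation}\label{miss:aligned}
 m_\psi(t(e))=c(e)\qquad\text{for all }e\in M.
\end{equation}
Give the color $c(e)$ to the part containing $t(e)$. There are at most
$D$ parts, so this extends to an injection from the set of parts into
$[D]$. Let $f:S\to[D]$ be the resulting prescription.

Let $F$ consist of $M$ together with, for every $u\in S$ that sees
$f(u)$, the edge of that color at $u$. The restriction of $\psi$ to
$G-F$ respects $f$. Assign each edge of $F\setminus M$ to a vertex that
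selected it, and assign each $e\in M$ to $t(e)$. By
\eqref{miss:aligned}, the vertex $t(e)$ does not see its prescribed
color, so it selected no edge. No vertex owns two edges, and $F$ is a
pseudoforest.
\end{proof}

\section{Pairing the vertices}\label{pair:section}

The partition required by Proposition~\ref{miss:main} is available from
the work of Chen, Lih and Wu~\cite{clw} on equitable colorings. We
include a short proof of the case we need.

\begin{lemma}\label{pair:main}
Let $D\geq2$, and let $H$ have at most $2D$ vertices and maximum degree
at most $D$. If $H$ contains neither $K_{D+1}$ nor $K_{D,D}$ as a
subgraph, then $V(H)$ can be partitioned into at most $D$ independent
sets, each of size one or two.
\end{lemma}

\begin{proof}
Put $N=|V(H)|$. Apply Theorem~\ref{prelim:berge} to the complement
$\overline H$, obtaining $X$ and $t$. A maximum matching of
$\overline H$ and its uncovered vertices partition $V(H)$ into
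$(N+t-|X|)/2$ independent sets of size one or two. Suppose that this
number exceeds $D$. Then
\begin{equation}\label{pair:many}
 N+t-|X|\geq2D+2,
\end{equation}
and in particular $t\geq2$.

Let $C$ be a smallest odd component of $\overline H-X$, and let $c$ be
its order. In $H$, a vertex of $C$ is adjacent to every vertex outside
$X\cup V(C)$. Hence
\begin{equation}\label{pair:degree}
 (t-1)c\leq N-|X|-c\leq D.
\end{equation}
Combining the second inequality with \eqref{pair:many} gives
$D\leq c+t-2$. Thus $(t-1)c\leq c+t-2$, that is, $(t-2)(c-1)\leq0$.
If $c=1$, then $t\geq D+1$, and one vertex from each odd component
gives a clique of order at least $D+1$ in $H$. If $t=2$, then
$c\geq D$, and the edges of $H$ between the two odd components contain
$K_{D,D}$. Both alternatives are excluded by hypothesis.
\end{proof}

\section{Proof of the main theorem}\label{main:section}

\begin{proof}[Proof of Theorem~\ref{main:general}]
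For~(1), the cases $\Delta\leq1$ are immediate, so let
$D=\Delta\geq2$. A subgraph isomorphic to $K_{D+1}$ or $K_{D,D}$ is
$D$-regular and is therefore a component of $G$. These components can
be colored directly. For $K_{D+1}$, let $p$ be the odd member of
$\{D+1,D+2\}$ and label the vertices by distinct residues modulo $p$.
Use the residue $2i$ on the vertex $i$ and the residue $i+j$ on the
edge $ij$. For $K_{D,D}$, color the edges by a Latin square of order
$D$, and use one new color on each side.

Let $G'$ be the union of the other components, and let $S$ be the set
of its vertices of degree greater than $(D+1)/2$. Then $|S|\leq2D$, and
$S$ contains every vertex of degree $D$ in $G'$.
Lemma~\ref{pair:main}, applied to $G'[S]$, gives the partition required
by Proposition~\ref{miss:main}. That proposition supplies a proper
coloring $f:S\to[D]$ of $G'[S]$ with at most two roots of each color.
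It also supplies a pseudoforest $F$ and an edge coloring of $G'-F$ from
$[D]$ respecting $f$.

Apply Theorem~\ref{comp:main} with $s=1$, $\Omega=[D+2]$ and
$\{a,b\}=\{D+1,D+2\}$. All edges of $G'$ and all vertices of $S$ are
now colored without conflict. Color the remaining vertices one at a
time. Such a vertex $v$ must avoid at most $2d_G(v)\leq D+1$ colors, so
a color is always available. This proves~(1).

For~(2), let $S$ be the set of vertices of degree greater than
$(\Delta+2)/2$. Since $|S|\leq3(\Delta+1)$, Theorem~\ref{prelim:hs}
gives a proper coloring $f:S\to[\Delta+1]$ of $G[S]$ that uses each
color at most three times. By Theorem~\ref{prelim:fournier}, we may
apply Corollary~\ref{comp:index} with $q=\Delta+1$. This gives an edge
coloring from $[\Delta+3]$ respecting $f$. A vertex $v\notin S$ must
avoid at most $2d_G(v)\leq\Delta+2$ colors, so these vertices can again
be colored one at a time.
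\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:theorem}]
The graph has at most $2\Delta(G)$ vertices in all, so
Theorem~\ref{main:general}(1) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:classes}]
In a join of order $n$, a vertex of the smaller side has degree at
least $n/2$. Theorem~\ref{main:theorem} therefore applies. Each
component of a cograph is a single vertex or a join, which proves the
second assertion.

For the third, we may assume that $G$ is connected, has independence
number at most two, and has order $n\geq2\Delta+1$ with $\Delta\geq1$.
For any vertex $v$, the set $Q$ of vertices distinct from and
nonadjacent to $v$ is a clique of size $n-1-d_G(v)\geq\Delta$. A clique
of size $\Delta+1$ would be a component avoiding $v$. Hence
$|Q|=\Delta$, and $G$ is $\Delta$-regular of order $2\Delta+1$.

Fix $v$. By regularity, each vertex of $Q$ has exactly one neighbor in
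$N_G(v)$. Also, each $u\in N_G(v)$ has as many neighbors in $Q$ as it
has nonneighbors in $N_G(v)\setminus\{u\}$. Thus $N_G(v)$ contains two
nonadjacent vertices $u,u'$. Every vertex of $Q$ is adjacent to one of
them, so no other vertex of $N_G(v)$ has a neighbor in $Q$. It follows
that $u,u'$ form the only nonadjacent pair in $N_G(v)$, and each has
exactly one neighbor in $Q$. Therefore $\Delta=|Q|=2$ and $G=C_5$. Its
ten vertices and edges, read in cyclic order, can be colored
$1,2,3,1,2,3,1,2,3,4$.
\end{proof}

\section{Further questions}\label{scope:section}

\subsection{Large color classes}

Theorem~\ref{comp:main} places no restriction on the order of $G$,
only on the number of roots of each color. For $s=1$, this restriction
cannot simply be omitted.

\begin{proposition}\label{scope:example}
There is a six-regular graph on thirteen vertices with a proper vertex
three-coloring $f$ that does not extend to a total eight-coloring,
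although every hypothesis of Theorem~\ref{comp:main} other than the
bound on roots holds with $s=1$ and $\Omega=[8]$.
\end{proposition}

\begin{proof}
Take $K_{6,6}$ with sides $\{x_i\}$ and $\{y_i\}$, indexed modulo six.
Delete the edges $x_iy_i$ for $i=0,1,2$, and join a new vertex $z$ to
their six ends. Put $f(x_i)=1$, $f(y_i)=2$ and $f(z)=3$. In an edge
coloring respecting $f$, each of the colors $1,2$ can occur only on an
edge at $z$. Every other color occurs at most six times. Eight colors
thus cover at most $38$ of the $39$ edges.

On the other hand, give $x_iy_{i+j}$ the color $j+2$ for all $i$ and
for $1\leq j\leq4$. Give $zy_0$ the color $1$ and $zx_0$ the color $2$.
This coloring respects $f$ and avoids the colors $7,8$. The thirteen
uncolored edges form a connected spanning subgraph, which is a
pseudoforest.
\end{proof}

The count in this example fails with nine colors, so it leaves the case
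$s=2$ open.

\begin{question}\label{scope:weak}
Does Theorem~\ref{comp:main} hold for $s=2$ with no bound on the number
of roots?
\end{question}

A positive answer would prove the weak Total Coloring Conjecture, by
the argument of Corollary~\ref{comp:index}.

\subsection{One more vertex}

The reserve colors leave $\Delta$ colors for the vertices, which
accounts for the number $2\Delta$ in Theorem~\ref{main:general}.
Putting a reserve color on one further vertex would create a third
possible obstruction in Case~2 of Lemma~\ref{fan:main}.

\begin{question}
Does \eqref{intro:tcc} hold for every $\Delta$-regular graph of order
$2\Delta+1$?
\end{question}

If a graph of order $n$ and its complement both have maximum degree
below $n/2$, then both are regular of degree $(n-1)/2$. Apart from
these graphs, Theorem~\ref{main:theorem} shows that every graph or its
complement satisfies the Total Coloring Conjecture.

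\end{document}
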